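\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cN}{\mathcal N}
\title{Local Vertex Connectivity in Almost-Optimal Time and Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the local vertex connectivity problem (LocalVC), a seed vertex lies in a set of volume at most $\nu$ with fewer than $k$ neighbors, and the task is to find a vertex cut of size less than $k$. The randomized $O(\nu k^2)$-time algorithms of Nanongkai, Saranurak and Yingchareonthawornchai and of Forster and Yang date from 2019. We improve this bound and prove almost matching lower bounds.

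On undirected graphs we give a randomized algorithm with running time $(\nu+k^2)^{1+o(1)}\log^{O(1)}n$, and we show that $\Omega(\nu+k^2)$ queries are necessary. On directed graphs we give a \emph{deterministic} algorithm with $O(\nu k)$ queries and $(\nu k)^{1+o(1)}$ time, and we show that $\Omega(\nu k)$ queries are necessary even with randomization. The second algorithm also finds local edge cuts, and it yields a $(1+\epsilon)$-approximation in $(\nu/\epsilon)^{1+o(1)}$ time, independently of $k$.
\end{abstract}

\section{Introduction}

A \emph{vertex cut} is a set of vertices whose deletion leaves one remaining vertex unable to reach another. This paper is about finding a small vertex cut while reading only the surroundings of a given vertex. We start with undirected graphs.

\paragraph{Local Vertex Connectivity (LocalVC).}
Let $N(L)$ be the set of vertices outside $L$ with a neighbor in $L$, and let $\vol(L)$ be the sum of the degrees in $L$. Given a seed $x$ and positive integers $\nu,k$, call $L$ a \emph{target} if
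\begin{equation}\label{eq:target}
x\in L,\qquad \vol(L)\le\nu,\qquad N(L)\text{ is a vertex cut of size less than }k.
\end{equation}
If a target exists, an algorithm has to return some vertex cut of size less than $k$. Otherwise it may return either such a cut or $\bot$.

The problem was introduced in \cite{NSY19a}, with a deterministic $\tilde O(\nu^{3/2}k)$-time algorithm. The method of Chechik et al.\ \cite{CHI} gives deterministic time $k^{O(k)}\nu$. Nanongkai, Saranurak and Yingchareonthawornchai \cite{NSY19b} then achieved $O(\nu k^2)$ time and $O(\nu k)$ queries using randomization, for $k<n/4$ and $\nu=O(m/k)$. Forster and Yang \cite{FY} found similar algorithms independently, and the two papers were merged in \cite{FNS}. We know of no later improvement, and the $O(\nu k^2)$ bound is still the one used in recent work \cite{AHKR}. Our main result removes both factors of $k$ from the volume term and needs no assumption on $\nu$ or $k$.

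\begin{theorem}[Main Result]\label{thm:main}
LocalVC on undirected $n$-vertex graphs has a randomized algorithm with running time $(\nu+k^2)^{1+o(1)}\log^{O(1)}n$. Its output is always $\bot$ or a vertex cut of size less than $k$. If a target exists, it outputs a cut with probability at least $3/4$.
\end{theorem}

\paragraph{Directed Graphs, Determinism and Approximation.}
In directed graphs, $N(L)$ and $\vol(L)$ refer to out-neighbors and out-degrees. The next theorem also covers undirected graphs, by taking each edge in both directions.

\begin{theorem}\label{thm:det}
For $k\le n/4$ and $k<\nu\le m/(12k)$, LocalVC on directed graphs with $n$ vertices and $m$ edges has a deterministic algorithm that makes $O(\nu k)$ queries and runs in $(\nu k)^{1+o(1)}$ time.
\end{theorem}

The same bounds hold for edge cuts. If cuts of size less than $\lfloor(1+\epsilon)k\rfloor$ are acceptable, the time becomes $(\nu/\epsilon)^{1+o(1)}$, compared with the randomized $O(\nu k/\epsilon)$ of \cite{NSY19b}.

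\paragraph{Lower Bounds.}
Neither theorem can be improved by a polynomial factor.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $\nu\ge2k+1$. On arbitrarily large simple graphs, distinguishing $k$-connected graphs from graphs that have a target requires
\begin{enumerate}
\item[(a)] $\Omega(\nu k)$ queries for directed graphs, even with error probability $1/3$;
\item[(b)] $\Omega(\nu+k^2)$ queries for undirected graphs, even with error probability $1/3$;
\item[(c)] $\Omega(\nu k)$ queries for undirected graphs, if the algorithm is deterministic and $\nu\ge1000k^2$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{Running times for LocalVC.}
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Before & This paper & Lower bound\\\hline
undirected, randomized & $O(\nu k^2)$ & $(\nu+k^2)^{1+o(1)}\log^{O(1)}n$ & $\Omega(\nu+k^2)$\\
directed, randomized & $O(\nu k^2)$ & $(\nu k)^{1+o(1)}$ & $\Omega(\nu k)$\\
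directed, deterministic & $\tilde O(\nu^{3/2}k)$, $k^{O(k)}\nu$ & $(\nu k)^{1+o(1)}$ & $\Omega(\nu k)$\\
$(1+\epsilon)$-approximate & $O(\nu k/\epsilon)$ & $(\nu/\epsilon)^{1+o(1)}$ & ---\\\hline
\end{tabular}
\end{table}

The subpolynomial overheads remain, so for very small $k$ the $O(\nu k^2)$ algorithm is still the faster one. We claim no new bound for \emph{global} vertex connectivity. That problem can already be solved in $m^{1+o(1)}$ time on undirected graphs \cite{LNP} and in $m^{1+o(1)}k$ time on directed graphs \cite{CMT}, by algorithms that read the whole input.

\paragraph{Techniques and Earlier Work.}
Following Orecchia and Zhu \cite{OZ} and \cite{NSY19a}, we send flow from $x$ and let each vertex absorb an amount proportional to its degree. We show that such a flow can be computed exactly in time almost linear in the region it fills (Section~\ref{sec:flow}). The tools are the barrier function of \cite{CKL22}, the incremental framework of \cite{BLS} and the cycle solver of \cite{CKL24}. Our addition is a rule by which the current flow decides what to read next. Lower bounds on the flow into the sink make sure that each part read stays paid for.

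For exact cuts this region has volume about $\nu k$, which is too much for Theorem~\ref{thm:main}. In Section~\ref{sec:undirected} we therefore sample the edges more sparsely each time the flow spreads further. Where the sample cannot carry the flow, we declare a few random vertices to be sinks. A lemma on the components of a sampled graph (Lemma~\ref{lem:sample}) shows that these sinks either absorb the flow or lead us to a small cut. Ending flow at random vertices is the idea of \cite{NSY19b,FY}. Adapting a sampling rate to the amount of missing flow goes back to Karger and Levine \cite{KL}. Exposing a sample in layers is a standard device, used for vertex connectivity in \cite{CGK}.

\section{Preliminaries}

Graphs are simple, except that parallel edges are allowed for edge cuts. The numbers $n$ and $m$ are known. A \emph{query} takes constant time and returns the (out-)degree of a vertex or a specified entry of its adjacency list. We write $N[L]=L\cup N(L)$, and $N_H$ for neighborhoods in a subgraph $H$. Degrees, volumes and unsubscripted neighborhoods always refer to the input graph $G=(V,E)$. If $L\neq\emptyset$ and $N[L]\ne V$, then $N(L)$ is a vertex cut. A graph is \emph{$k$-connected} if it has no vertex cut of size less than $k$.

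We use three known results. First, an integral maximum flow in a network with $M$ arcs and polynomially bounded integer capacities can be computed deterministically in $M^{1+o(1)}$ time \cite{BCK}. The second result follows by combining this with \cite{LNP}.

\begin{lemma}[\cite{LNP}]\label{lem:lnp}
In an undirected graph with $M$ vertices and edges, each of the following takes $M^{1+o(1)}$ time.
\begin{enumerate}
\item[(i)] Finding a minimum vertex cut, with high probability.
\item[(ii)] Given an independent set $I$ with $|I|\ge2$, finding for every $v\in I$ a smallest set that is disjoint from $I$ and separates $v$ from $I-v$.
\end{enumerate}
\end{lemma}

The third is the min-ratio cycle solver. For arc lengths $\ell$, write $\|d\|_\ell=\sum_e\ell_e|d_e|$.

\begin{lemma}[{\cite[Section 3]{CKL24}}]\label{lem:solver}
There is $\kappa=M^{-o(1)}$, $\kappa\le1$, such that the following deterministic data structure exists for any $q,\xi,\varepsilon=M^{-o(1)}$. It stores a graph with at most $M$ arcs, quasipolynomially bounded lengths $\ell>0$ and gradients $g$, and a circulation $f$. Arcs can be inserted with flow $0$. A \emph{step} does one of two things:
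\begin{itemize}
\item it adds to $f$ a circulation $d$ with $g^\top d=-\xi$ and $\|d\|_\ell\le\xi/q$; or
\item it certifies that $g^\top d\ge-(q/\kappa)\|d\|_\ell$ for every circulation $d$.
\end{itemize}
After a step, some arcs are reported with their flow values, and their lengths and gradients may be changed. Every arc then satisfies $\ell_e|f_e-\tilde f_e|\le\varepsilon$, where $\tilde f_e$ is its last reported or initial value. Any $M^{1+o(1)}$ steps and insertions, including the reports and the final output of $f$, take $M^{1+o(1)}$ time.
\end{lemma}

As in \cite{CKL24}, circulations may be negative on arcs, and arithmetic uses polylogarithmically many bits.

\section{Local maximum flow}\label{sec:flow}

A \emph{sink network} has a source with a single arc $e_0$, whose capacity $\Delta$ is called the \emph{supply}. Every node $v$ other than the source and the sink has a \emph{sink arc} of capacity $w(v)$ leading to the sink. All other arcs join two such nodes. Capacities are nonnegative integers or $\infty$. Initially only the head of $e_0$ is \emph{discovered}. Discovering a node reveals its sink arc. A discovered node can be \emph{opened}, which reveals its other outgoing arcs and discovers their heads. We identify a cut with its source side.

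\begin{theorem}\label{thm:flow}
Fix a constant $c$. There is a deterministic algorithm that is given $M$ and a sink network with $1\le\Delta\le M^c$, runs in $M^{1+o(1)}$ time, and opens nodes of total sink capacity at most $8\Delta$. It stops if more than $M$ arcs are revealed. Otherwise it returns an integral maximum flow and the inclusion-minimal minimum cut.
\end{theorem}

Assume that $M$ is large. Cap all capacities at $9\Delta$, which does not change the minimum cuts, and ignore arcs of capacity $0$. A node with $w(v)=0$ is opened as soon as it is discovered.

\paragraph{The relaxation.}
A discovered but unopened node is a \emph{frontier} node. The \emph{relaxation} consists of the revealed arcs, with the sink capacity of each frontier node raised to $10\Delta$. Let $\lambda\le\Delta$ be its minimum cut value. Its minimum cuts contain no frontier node. They are therefore cuts of the same capacity in the true network and in all later relaxations. In particular, $\lambda$ never increases.

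Put $\eta=M^{-3}$. Each revealed arc has a \emph{range}. The sink arc of an opened node $v$ has range $(w(v)/4,\,w(v))$. Any other arc has range $(-\eta,u)$, where $u$ is its capacity in the relaxation. We maintain a flow $f$ that obeys conservation and lies in all ranges, starting from $f=0$. Let $\val(f)=f_{e_0}$.

\begin{lemma}\label{lem:relax}
We have $\val(f)\le\lambda+M\eta$. Some flow $f^*$ in the closed ranges has $\val(f^*)\ge\lambda$.
\end{lemma}
\begin{proof}
For the first claim, sum $f$ across a minimum cut of the relaxation. For the second, let $f^*$ maximize the value over the closed ranges. Let $Z$ be the set of nodes reachable from the source in its residual graph. Then $Z$ does not contain the sink. Arcs leaving $Z$ are at capacity. Arcs entering $Z$ are not sink arcs, so they carry $-\eta$. Hence $\val(f^*)$ is at least the capacity of $Z$.
\end{proof}

\paragraph{Algorithm.}
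Each arc has two \emph{slacks}, namely the distances from $f_e$ to the two ends of its range. Let $\alpha=1/((c+3)\log_2M)$, so that $y^\alpha\in[1/2,2]$ for $\eta\le y\le11\Delta$. Define
\[
B(f)=\sum_{\text{slacks }y}y^{-\alpha},\qquad \Psi(f)=B(f)-\val(f)/\mu .
\]
We run one phase for each $\mu=\Delta,\Delta/2,\Delta/4,\dots$ with $\mu\ge M^{-2}$. There are at most $1/\alpha$ phases.

A phase identifies the source with the sink and initializes Lemma~\ref{lem:solver} with $q=\kappa\alpha/2$, $\varepsilon=q/100$ and $\xi=q\varepsilon$. If $\tilde y_1,\tilde y_2$ are the slacks of $e$ at $\tilde f_e$, then $\ell_e=\tilde y_1^{-1-\alpha}+\tilde y_2^{-1-\alpha}$, and $g_e$ is the partial derivative of $\Psi$ at $\tilde f_e$. We take steps, updating the reported arcs, until the solver returns a certificate.

Whenever the sink arc of a frontier node $v$ is reported with flow at least $w(v)/2$, we open $v$. We then switch that arc to its new range and insert the newly revealed arcs. The same test is made when the solver is initialized.

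\begin{lemma}\label{lem:step}
The flow stays inside the ranges, and the sink arc of a frontier node $v$ carries at most $3w(v)/4$. Each step that changes $f$ decreases $\Psi$ by at least $\xi/2$. At the end of a phase, $\lambda-\val(f)\le2\alpha\mu B(f)$.
\end{lemma}
\begin{proof}
Throughout a step, $\ell_e|f_e-\tilde f_e|\le2\varepsilon$. Since $\ell_e\ge1/(2\tilde y)$ for both slacks of $e$, every slack $y$ stays within a factor $1\pm4\varepsilon$ of $\tilde y$, and so stays positive. A frontier sink arc has $\tilde f_e<w(v)/2$, and therefore $f_e\le3w(v)/4$. When $v$ is opened, both new slacks are thus at least $1/4$.

Along a step $d$, the partial derivative of $\Psi$ for $e$ differs from $g_e$ by at most $10\varepsilon\ell_e$. So $\Psi$ changes by at most $-\xi+10\varepsilon\xi/q\le-\xi/2$.

At the end of the phase, apply the certificate to $d=f^*-f$. This gives $0\le g^\top d+\frac\alpha2\|d\|_\ell$. A slack that equals $y$ at $f$ and $y^*\ge0$ at $f^*$ contributes
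\[
\alpha\tilde y^{-1-\alpha}\bigl(y-y^*+\tfrac12|y-y^*|\bigr)\le\tfrac32\alpha\tilde y^{-1-\alpha}y\le2\alpha y^{-\alpha}
\]
to the right-hand side. The linear term of $\Psi$ contributes at most $-(\lambda-\val(f))/\mu$. Summing proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Sink arcs of opened nodes carry at least a quarter of their capacity, and the other sink arcs carry at least $-\eta$. So the opened nodes have total sink capacity at most $4(\Delta+M\eta)\le8\Delta$.

Inserting an arc, or changing its range, raises $B$ by at most $4$. Openings therefore raise $B$ by at most $8M$ over the whole run. Suppose a phase starts at $f_0$. Apply Lemma~\ref{lem:step} to the previous phase, and use Lemma~\ref{lem:relax} and the fact that $\lambda$ never increases. Throughout the current phase we get
\[
(\val(f)-\val(f_0))/\mu\le4\alpha B(f_0)+1 .
\]
In the first phase this is immediate from $\mu=\Delta$. Steps decrease $\Psi$, so $B(f)$ is at most $(1+4\alpha)B(f_0)+1$ plus the increases caused by openings in this phase. As there are at most $1/\alpha$ phases, $B(f)=O(M)$ at all times.

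This has two consequences. Every slack is at least $M^{-O(\log M)}$, so lengths and gradients are quasipolynomially bounded. Also, the steps of one phase decrease $\Psi$ by $O(M)$ in total, so there are $O(M/\xi)=M^{1+o(1)}$ of them. This proves the time bound for the phases.

After the last phase, $\val(f)\ge\lambda-O(1/M)$. The flow $f$ respects the \emph{true} capacities and is at least $-\eta$ on every arc. Hence every cut of the revealed network, with its true capacities, has capacity at least $\val(f)-M\eta>\lambda-1$. That network therefore has an integral flow of value $\lambda$, which we compute by \cite{BCK}. The full network has a cut of capacity $\lambda$ consisting of the source and opened nodes, so this flow is maximum. The minimal minimum cut lies inside that cut, and a search in the residual graph finds it.
\end{proof}

\section{Local edge and vertex connectivity}\label{sec:directed}

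In this section $G$ is directed. Theorem~\ref{thm:det} is the case $\gamma=0$ of part (b) below.

\begin{theorem}\label{thm:gap}
Let $0\le\gamma\le k<\nu$ be integers and $W=4\nu k/(\gamma+1)$. There are deterministic algorithms with $O(W)$ queries and $W^{1+o(1)}$ time for the following tasks.
\begin{enumerate}
\item[(a)] If $m\ge W$: return a proper subset $Z\ni x$ of $V$ with fewer than $k+\gamma$ outgoing edges, or decide that no $L\ni x$ with $\vol(L)\le\nu$ has fewer than $k$ outgoing edges.
\item[(b)] If $m\ge3W$ and $k\le n/4$: return a vertex cut of size less than $k+\gamma$, or decide that no target exists.
\end{enumerate}
\end{theorem}

Taking $\gamma=\lfloor\epsilon k\rfloor$ gives the approximate version.

\begin{corollary}
Let $\epsilon\in(0,1]$, $k\le n/4$ and $k<\nu\le\epsilon m/12$. With $O(\nu/\epsilon)$ queries and in $(\nu/\epsilon)^{1+o(1)}$ time, one can deterministically find a vertex cut of size less than $\lfloor(1+\epsilon)k\rfloor$ or decide that no target exists.
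\end{corollary}

\paragraph{The split network.}
Given a subgraph $H$, a density $\rho$ and a supply $K$, take two nodes $v_\inn,v_\out$ for each vertex $v$. Add an arc $(v_\inn,v_\out)$ of capacity $1$ and an arc $(v_\out,v_\inn)$ of capacity $\infty$. For each edge $(u,v)$ of $H$, add an arc $(u_\out,v_\inn)$ of capacity $\infty$. Set $w(v_\out)=\rho\deg(v)$ and $w(v_\inn)=0$, and let $e_0$ enter $x_\out$.

A cut is described by a pair $\hat Z=(Z,Z^+)$, where $Z$ lists its out-nodes and $Z^+$ its in-nodes. It has finite capacity exactly when $N_H[Z]\subseteq Z^+$, and its capacity is then
\begin{equation}\label{eq:phi}
\Phi_\rho(\hat Z)=|Z^+|-|Z|+\rho\vol(Z)+K\cdot[x\notin Z].
\end{equation}
Before applying Theorem~\ref{thm:flow} we always scale the capacities to integers.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\rho=(\gamma+1)/(\nu+1)$ and $K=k+\gamma$, so that $K/\rho\le W$. For (a), use $G$ itself with unit capacities, $w(v)=\rho\deg(v)$ and supply $K$ at $x$. For (b), use the split network with $H=G$. By Theorem~\ref{thm:flow}, the opened vertices have volume at most $8W$. So $O(W)$ arcs are revealed, and we may take $M=O(W)$.

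A set $L$ as in the statement gives a cut of capacity at most $k-1+\rho\nu<K$. If the minimum is $K$, we therefore return $\bot$. Otherwise we obtain $Z\ni x$ with $\vol(Z)<W$ that has fewer than $K$ outgoing edges in (a), or fewer than $K$ out-neighbors in (b). In (a), $Z\ne V$ because $m\ge W$.

In (b), if some $v\in Z$ has degree less than $K\le n/2$, return $N(v)$. If not, return $N(Z)$. To see that this is a cut, suppose $N[Z]=V$. Then $|Z|\ge n/2$, so $\vol(Z)\ge Kn/2$. It follows that $m\le\vol(Z)+Kn\le3\vol(Z)<3W$, a contradiction.
\end{proof}

\section{Local vertex connectivity in undirected graphs}\label{sec:undirected}

We now prove Theorem~\ref{thm:main}. We may assume that $k\le n$ and that $n$ is large. Let $G_p$ be the random subgraph of $G$ that keeps each edge independently with probability $p$.

\subsection{Components of a sampled graph}

For vertex sets $C$ and $Y$ define
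\[
g_C(Y)=2|N(Y)\setminus C|-|C\setminus N(Y)|,\qquad\text{so that}\qquad |C|+g_C(Y)=|N(Y)|+|N(Y)\setminus C|.
\]
Deleting a vertex from $C$ raises $g_C(Y)$ by at least $1$. Adding one lowers it by at most $2$. The next lemma says that if a small set $C$ breaks $G_p$ into many components, then this is explained by a set with a small neighborhood in $G$ itself.

\begin{lemma}\label{lem:sample}
There is $\Gamma_0=2^{O(\sqrt{\log k})}\log^{O(1)}n$ with the following property. Let $0<p\le1$, let $\beta\ge\Gamma_0/p$, and let $s\ge\Gamma_0/p$ be an integer. With probability at least $1-n^{-2}$, for every $C$ with $|C|\le k$ and any $s$ distinct components of $G_p-C$, one of these components contains a nonempty set $Y$ with $g_C(Y)<\beta$.
\end{lemma}

A union bound over all $C$ is too expensive when $\beta\ll k$. Instead we expose the sample in blocks, and show that each block narrows down the sets $C$ that the next block has to handle.

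\begin{proof}
Let $R=\lceil\sqrt{\log_2(2k)}\,\rceil$, $r=2^R$ and $J=\lceil\log_2n\rceil+1$. Put $\Gamma_0=c_0\,8^RrRJ^3$ for a large constant $c_0$. We may couple $G_p$ so that it contains $RJ$ independent samples of rate $q=p/(RJ)$. Group them into $R$ blocks of $J$ samples, and let $H_i$ be the union of the first $i$ blocks. Set
\[
s_i=8^i\lfloor s/8^R\rfloor,\qquad \beta_i=\beta r^{R-i},
\]
and note that $\beta_0\ge k$.

For $i\ge1$, an \emph{$i$-witness} is a pair $(C,A)$ with $|C|\le k$ and $|A|=s_i$ such that
\begin{itemize}
\item the vertices of $A$ lie in distinct components of $H_i-C$, and
\item every nonempty subset $Y$ of one of these components has $g_C(Y)\ge\beta_i$.
\end{itemize}
A counterexample to the lemma yields an $R$-witness. So fix $i\ge1$ and fix $H_{i-1}$, assuming for $i>1$ that there is no $(i-1)$-witness. It suffices to show that an $i$-witness exists with probability at most $n^{-3}$.

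\emph{There are few candidates.} For each $A$, fix a smallest set $C^*=C^*(A)$, if there is one, such that the vertices of $A$ lie in distinct components of $H_{i-1}-C^*$. Let $(C,A)$ be an $i$-witness. Then $C^*$ exists, and $d:=|C\setminus C^*|\ge|C^*\setminus C|$. We claim that $d<2\beta_{i-1}$. For $i=1$ this follows from $d\le k$, so let $i>1$.

For $t\in A$, let $X_t$, $X_t^*$ and $I_t$ be the components of $t$ in $H_{i-1}$ after deleting $C$, $C^*$ and $C\cup C^*$, respectively. Then
\[
N_{H_{i-1}}(I_t)\subseteq(C\cap C^*)\cup F_t,\qquad\text{where }F_t=(C^*\cap X_t)\cup(C\cap X_t^*).
\]
We have $\sum_t|F_t|\le2d$. Let $A'$ consist of the $s_i/8$ vertices $t$ with the smallest $|F_t|$, and let $C'=(C\cap C^*)\cup\bigcup_{t\in A'}F_t$. The set $C'$ arises from $C$ by deleting $d$ vertices and adding at most $d/4$, so $|C'|\le k$. The sets $I_t$ with $t\in A'$ are distinct components of $H_{i-1}-C'$. Every nonempty $Y\subseteq I_t$ satisfies
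\[
g_{C'}(Y)\ge g_C(Y)+d-2(d/4)\ge d/2 .
\]
Since $(C',A')$ is not an $(i-1)$-witness, $d/2<\beta_{i-1}$, as claimed.

Thus $|C\triangle C^*(A)|\le4r\beta_i$. Every $i$-witness therefore belongs to a list of at most $n^{s_i}(n+1)^{4r\beta_i}$ pairs that is determined by $H_{i-1}$.

\emph{Each candidate is unlikely.} Fix a pair $(C,A)$ from the list. For $1\le j\le J$, add the first $j-1$ samples of block $i$ to $H_{i-1}$, delete $C$, and call the resulting components \emph{$j$-pieces}. A $j$-piece is \emph{stuck} if at least $\beta_i/2$ edges of $G-C$ leave it and none of them is in the $j$th sample.

Suppose $(C,A)$ is an $i$-witness, and let $X$ be one of its $s_i$ components. Every piece $Y\subseteq X$ has $|N(Y)\setminus C|\ge\beta_i/2$. If no piece in $X$ were stuck, each sample would join every piece in $X$ to another one. The number of pieces would then halve $J$ times, which is impossible. So for some $j$, at least $u=\lceil s_i/J\rceil$ of the $j$-pieces are stuck.

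Condition on the samples before the $j$th. There are at most $n^u$ ways to choose $u$ pieces, and if they are all stuck, the $j$th sample misses at least $u\beta_i/4$ specified edges. Altogether, an $i$-witness exists with probability at most
\[
n^{s_i}(n+1)^{4r\beta_i}\cdot J\,n^{s_i}\exp\bigl(-qs_i\beta_i/(4J)\bigr).
\]
The choice of $\Gamma_0$ gives $q\beta_i\ge c_0J^2$ and $qs_i\ge c_0rJ^2/2$. The exponential is therefore at most $\exp(-c_0J(s_i+r\beta_i)/16)$, and the whole expression is at most $n^{-3}$ for large $c_0$.
\end{proof}

Call a set $X$ \emph{weak} if it has a nonempty subset $Y$ with $|N(Y)|+|N(Y)\cap X|<k$. A small neighborhood can be extracted from a weak set by the isolating cuts technique of \cite{LNP}.

\begin{lemma}\label{lem:weak}
Let all vertices of $X$ have degree at least $k$. In $\vol(X)^{1+o(1)}\log^{O(1)}n$ time we can search for a nonempty $Y'\subseteq X$ with $|N(Y')|<k$. If $X$ is weak, the search succeeds with probability at least $1/2$.
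\end{lemma}
\begin{proof}
Take all edges incident to $X$, and add a root adjacent to all of $N(X)$. For each $\pi=1/2,1/4,\dots$ with $\pi\ge1/(4|X|)$, repeat the following a constant number of times. Sample each vertex of $X$ with probability $\pi$. Let $I$ consist of the root and the sampled vertices that have no sampled neighbor. Apply Lemma~\ref{lem:lnp}(ii). If some $v\in I\cap X$ has a separator of size less than $k$, output the component $Y'$ of $v$ after deleting that separator. This component misses the root and hence misses $N(X)$. So $Y'\subseteq X$ and $|N(Y')|<k$.

Let $Y$ show that $X$ is weak. Any $y\in Y$ has $k\le\deg(y)<|Y|+|N(Y)|$, so $|N(Y)\cap X|<|Y|$. Consider the rate with $1/(4|Y|)<\pi\le1/(2|Y|)$. With probability at least $|Y|\pi(1-\pi)^{2|Y|}\ge1/16$, we sample exactly one vertex of $Y$ and none of $N(Y)$. Then $N(Y)$ is a separator for that vertex, and the search succeeds.
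\end{proof}

\subsection{The algorithm}

For sufficiently large constants $c_1$ and then $c_2$, set
\[
\bar\nu=\nu+k^2,\quad \Lambda=\lceil\log_2n\rceil+1,\quad \theta=\frac1{2\Lambda},\quad \rho_*=\frac{\theta}{\bar\nu},\quad \Gamma=c_1\Lambda^6\Gamma_0,\quad M=c_2\Lambda^5\Gamma\bar\nu .
\]
If $m\le M$, solve the problem with Lemma~\ref{lem:lnp}(i) and check the answer. From now on $m>M$. Below, \emph{finding} a set $Y$ means stopping and returning $N(Y)$.

\paragraph{Degrees.}
A vertex is \emph{heavy} if its degree exceeds $4\bar\nu/k$. When a node of a vertex $v$ is first discovered, we check the degree of $v$. If $v$ is heavy, we also check the degrees of $O(\log n)$ random neighbors. If a checked vertex $u$ has degree less than $k$, we have found $\{u\}$.

\paragraph{Networks.}
Let $\cN(H,\rho,T)$ be the split network with supply $k$, modified by giving infinite sink capacity to $v_\out$ for heavy $v$ and to $t_\inn$ for $t\in T$. Its finite cuts are the pairs $\hat Z$ in \eqref{eq:phi} for which $Z$ has no heavy vertex and $Z^+\cap T=\emptyset$.

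The algorithm works in rounds. A round starts with a number $b$, a density $\sigma$, a set $T$, and a flow $f$ of value at least $k-b$ in $\cN(G,\sigma,T)$. Initially $b=k$, $\sigma=0$, $T=\emptyset$ and $f=0$.

Let $H$ contain the edges used by $f$, and let $T'\supseteq T$. To \emph{solve} $\cN(H,\sigma+\rho,T')$, we apply Theorem~\ref{thm:flow} to the residual network of $f$, omitting arcs into the source and out of the sink. (If $f$ already has value $k$, there is nothing to do.) This gives a maximum flow and the minimal minimum cut. The residual supply is at most $b$, and $v_\out$ has residual sink capacity at least $\rho\deg(v)$. Consequently,
\begin{equation}\label{eq:opened}
\text{the vertices whose out-nodes are opened have volume at most }8b/\rho .
\end{equation}

\paragraph{A round.}
Put $h=\max\{0,\lfloor\log_2(b/\Gamma)\rfloor\}$, $\delta=\theta b$, $\rho_j=2^{h-j}\rho_*$ and $\tau_j=k-j\delta$.
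\begin{enumerate}
\item \emph{Stage $0$.} Solve $\cN(G,\sigma+\rho_0,T)$. If its minimal minimum cut $\hat Z$ has capacity less than $k$, we have found $Z$. Otherwise, if $h=0$, return $\bot$.
\item For $j=1,\dots,h$, run stage $j$ as described below. Unless it stops the algorithm, it possibly enlarges $T$ and produces a flow of value at least $\tau_j$ in $\cN(G,\sigma+\rho_j,T)$.
\item Replace $f$ by the flow of stage $h$, $\sigma$ by $\sigma+\rho_*$, and $b$ by $b/2$.
\end{enumerate}
Since $\tau_h\ge k-b/2$, the next round starts with a valid flow. There are at most $\Lambda$ rounds, each with at most $\Lambda$ stages.

\paragraph{Stage $j\ge1$.}
Write $p=2^{-j}$, $\rho=\rho_j$, $\tau=\tau_j$ and $s=\lceil\Gamma_0/p\rceil$. Let $H$ be the union of a fresh sample $G_p$ and all edges revealed before this stage.

We generate $G_p$ lazily. When $v_\out$ is first opened in this stage, we select each position in the list of $v$ with probability $p$, by geometric skips. We ignore selected edges whose status was already decided at their other endpoint. This takes expected time $O(1+p\deg(v))$.

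For a list $A$ of vertices, let $\hat Z(A)$ be the minimal minimum cut of $\cN(H,\sigma+\rho,T\cup A)$, and let $\lambda(A)$ be its capacity. If $\lambda(\emptyset)\ge\tau$, the stage ends. Otherwise let $Z^0=Z(\emptyset)$, and make $\Theta(\Lambda^2)$ independent \emph{trials}:
\begin{enumerate}
\item Draw a list $B$ of $16s/\theta^2$ vertices and a list $A=(t_1,t_2,\dots)$ of $16s/\theta$ vertices. All draws are independent, from $Z^0$, with probability proportional to degree.
\item If $\lambda(B\cup A)\ge\tau$, \emph{accept}: add $B\cup A$ to $T$ and end the stage.
\item Otherwise, let $A_{-i}$ denote $A$ without its $i$th entry, and define
\[
\hat P_i=\hat Z(B\cup\{t_i\}),\qquad \hat Q_i=\hat Z(B\cup A_{-i}),\qquad X_i=Q_i\setminus P_i^+ .
\]
Compute only $X_1$. If $\vol(X_1)\le b/(\rho s)$, run Lemma~\ref{lem:weak} on $X_1$, and stop if it finds a set.
\end{enumerate}
If all trials fail, return $\bot$. Also return $\bot$ if the solves together ever read more than $M$ list entries.

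\subsection{Analysis of a stage}

Fix a stage $j\ge1$ and write $\Phi=\Phi_{\sigma+\rho}$. The graph $H$ supports both $f$ and the flow of stage $j-1$. So every cut has $\Phi_\sigma\ge k-b$ and $\Phi_{\sigma+2\rho}\ge\tau+\delta$. It follows that
\begin{equation}\label{eq:volume}
\Phi(\hat Z)<\tau\quad\Longrightarrow\quad \delta<\rho\vol(Z)<b .
\end{equation}
Since $p\ge\Gamma/b$, we have $\delta/2\ge\Gamma_0/p$. Thus Lemma~\ref{lem:sample} applies with $\beta=\delta/2$.

\begin{lemma}\label{lem:trial}
Fix $G_p$ satisfying the conclusion of Lemma~\ref{lem:sample} with $\beta=\delta/2$, and suppose $\lambda(\emptyset)<\tau$. Then a trial accepts or finds a set with probability at least $\theta/32$.
\end{lemma}
\begin{proof}
Finite cuts are closed under coordinatewise union and intersection, and \eqref{eq:phi} gives
\begin{equation}\label{eq:modular}
\Phi(\hat Z\cap\hat Z')+\Phi(\hat Z\cup\hat Z')=\Phi(\hat Z)+\Phi(\hat Z').
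\end{equation}
Say that $\hat Z$ \emph{avoids} a set $D$ if $Z^+\cap D=\emptyset$. If $\hat Z$ avoids $D$ and $\hat Z'$ avoids $D'$, then their intersection avoids $D\cup D'$ and their union avoids $D\cap D'$. By \eqref{eq:modular}, $\lambda$ is therefore a nondecreasing submodular function, and $D\subseteq D'$ implies $\hat Z(D')\subseteq\hat Z(D)$. In particular, all these cuts lie inside $\hat Z(\emptyset)$, and
\begin{equation}\label{eq:nest}
\hat Q_i\subseteq\hat P_{i'}\qquad\text{for }i\ne i'.
\end{equation}
So $N_H[X_i]\subseteq P_{i'}^+$, whereas $X_{i'}$ is disjoint from $P_{i'}^+$. Hence the sets $X_i$ are pairwise disjoint and nonadjacent in $H$.

Let $c_i=\lambda(B\cup\{t_i\})-\lambda(B)$. Call an index $i$ \emph{good} if
\[
\Phi(\hat Q_i)<\tau,\qquad t_i\in Q_i,\qquad c_i\le\delta/(4s).
\]
For good $i$ we have $t_i\in X_i$.

\medskip\noindent\emph{Claim 1. Among any $2s$ good indices there is one for which $X_i$ is weak.}

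Let $I$ be such a set of indices. Put $\hat P=\bigcap_{i\in I}\hat P_i$ and $\hat Q=\bigcup_{i\in I}\hat Q_i$. Form the intersection one cut at a time. Every union that appears in \eqref{eq:modular} avoids $B$, so
\[
\Phi(\hat P)\le\lambda(B)+\sum_{i\in I}c_i<\tau+\delta/2 .
\]
Likewise form the union one cut at a time. Any cut contained in $\hat Q_i$ has capacity at least $\Phi(\hat Q_i)$, so adding $\hat Q_i$ does not increase $\Phi$. Thus $\Phi(\hat Q)<\tau$. As $\tau\le k-\delta$, both $\partial P:=P^+\setminus P$ and $\partial Q:=Q^+\setminus Q$ have size at most $k-\delta/2$.

Let $i\in I$ and $v\in N_H(X_i)$. Then $v\in Q_i^+$. Also $v\notin P_i$, since otherwise its neighbor in $X_i$ would lie in $P_i^+$. Since $v\notin X_i$, at least one of the following holds.
\begin{itemize}
\item $v\notin Q_i$. By \eqref{eq:nest}, $v$ lies in no other $Q_{i'}$ either, so $v\in\partial Q$.
\item $v\in P_i^+$. By \eqref{eq:nest}, $v$ lies in every other $P_{i'}^+$ too, so $v\in\partial P$.
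\end{itemize}
If $v$ is also in $N_H(X_{i'})$ for another $i'\in I$, then both hold, because $v\notin P_{i'}\supseteq Q_i$ and $v\in Q_{i'}^+\subseteq P_i^+$.

So the sets $N_H(X_i)\setminus(\partial P\cap\partial Q)$, for $i\in I$, are disjoint subsets of $\partial P\triangle\partial Q$. Keep the $s$ indices for which these sets are smallest, and let $C$ be the union of their sets $N_H(X_i)$. Then
\[
|C|\le|\partial P\cap\partial Q|+\tfrac12|\partial P\triangle\partial Q|=\tfrac12\bigl(|\partial P|+|\partial Q|\bigr)\le k-\delta/2 .
\]
For each kept index, $X_i$ is disjoint from $C$ and contains the component of $t_i$ in $G_p-C$. By Lemma~\ref{lem:sample}, some kept $X_i$ contains a nonempty $Y$ with $g_C(Y)<\delta/2$. Then
\[
|N(Y)|+|N(Y)\cap X_i|\le|C|+g_C(Y)<k,
\]
which proves the claim.

\medskip\noindent\emph{Claim 2. If the trial accepts with probability less than $1/2$, then each index is good with probability at least $\theta/4$.}

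By monotonicity, $\Phi(\hat Q_i)<\tau$ with probability at least $1/2$. The vertex $t_i$ is independent of $\hat Q_i$. Given $\Phi(\hat Q_i)<\tau$, it lies in $Q_i$ with probability $\vol(Q_i)/\vol(Z^0)\ge\theta$, by \eqref{eq:volume}.

Now add independent draws to a list one at a time. By submodularity, the expected increments of $\lambda$ are nonincreasing. Their sum is at most $b$, because $k-b\le\lambda\le k$. Hence $\mathbb E[c_i]\le b/|B|$, and Markov's inequality gives $\Pr[c_i>\delta/(4s)]\le\theta/4$. So $i$ is good with probability at least $\theta/2-\theta/4$, which proves the claim.

\medskip
We may assume the hypothesis of Claim 2, so the expected number of good indices is at least $4s$. By Claim 1, fewer than $2s$ of them have a set $X_i$ that is not weak. The $X_i$ are disjoint subsets of $Z^0$, so by \eqref{eq:volume} fewer than $s$ of them have volume above $b/(\rho s)$. By symmetry, $X_1$ is weak and within this volume bound with probability at least $s/|A|=\theta/16$. In that case the trial either accepts or runs Lemma~\ref{lem:weak}, which succeeds with probability at least $1/2$. That lemma applies because all vertices of $Z^0$ have passed the degree check.
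\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Query and time complexity.}
There are $O(\Lambda^4)$ solves. In every round, $b/\rho_0\le2\Gamma/\rho_*=4\Lambda\Gamma\bar\nu$. By \eqref{eq:opened}, a solve in stage $0$ reads at most $8b/\rho_0$ list entries. A solve in stage $j\ge1$ reads at most $p\cdot8b/\rho_j=8b/\rho_0$ entries in expectation. The expected total is $O(\Lambda^5\Gamma\bar\nu)$, so the limit $M$ is exceeded with probability at most $1/20$.

Within this limit, every solve reveals $O(M)$ arcs and takes $M^{1+o(1)}$ time. A set passed to Lemma~\ref{lem:weak} has volume at most $b/(\rho s)\le b/\rho_0\le M$. The degree checks and the draws take $M\Lambda^{O(1)}$ time, using $1/p\le k$. The total time is $M^{1+o(1)}\Lambda^{O(1)}=(\nu+k^2)^{1+o(1)}\log^{O(1)}n$.

\paragraph{Returned sets are cuts.}
Every set $Y$ that we find is nonempty and satisfies $|N(Y)|<k$ and $\vol(Y)\le4\Lambda\Gamma\bar\nu$. In stage $0$ this follows from $\Phi_{\sigma+\rho_0}(\hat Z)<k$ and $\Phi_\sigma(\hat Z)\ge k-b$. If $N[Y]=V$, then $m\le\vol(Y)+k^2\le M$, a contradiction. So $N(Y)$ is a vertex cut.

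\paragraph{A cut is returned if there is a target.}
Fix a target $L$. Besides exceeding the limit $M$, there are three bad events.

The first is that all trials of some stage fail. By Lemmas~\ref{lem:sample} and~\ref{lem:trial}, this has probability $O(\Lambda^2/n^2)$.

The second is that a heavy vertex $v\in L$ is discovered and the degree checks find nothing. Such a vertex has fewer than $k$ neighbors outside $L$, and at most $\nu/k$ neighbors in $L$ of degree at least $k$. Since $\deg(v)>4\bar\nu/k$, at least half of its neighbors have degree less than $k$. So this event has probability $O(1/n)$.

The third is that a vertex of $N[L]$ is drawn in some trial. Heavy vertices are never drawn, and the other vertices of $N[L]$ have total volume at most $5\bar\nu$. By \eqref{eq:volume}, one draw lands in $N[L]$ with probability at most
\[
\frac{5\bar\nu\rho}{\delta}=\frac{5\bar\nu p\rho_0}{\theta b}\le\frac{5p}{\Gamma},
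\]
where we used $\rho_0\le\rho_*b/\Gamma$. A stage makes $O(\Lambda^4\Gamma_0/p)$ draws. Over all stages, the probability is $O(\Lambda^6\Gamma_0/\Gamma)\le1/20$.

With probability at least $3/4$, no bad event occurs. The algorithm can then return $\bot$ only in stage $0$ of a round with $h=0$. At that point it has a flow of value $k$ in $\cN(G,\sigma+\rho_*,T)$, with $\sigma+\rho_*\le\Lambda\rho_*=1/(2\bar\nu)$. The set $T$ misses $N[L]$. The heavy vertices of $L$ were never discovered, so they carry no flow. The flow across $(L,N[L])$ is therefore at most $k-1+\nu/(2\bar\nu)<k$, a contradiction. \qed

\section{Lower bounds}

We prove Theorem~\ref{thm:lower}. The bounds hold even if the algorithm may also query in-degrees, in-neighbors and vertex pairs.

\paragraph{A hard query problem.}
The input consists of $a$ blocks of $b$ bits. In a \emph{full} input every block has exactly one $1$. In a \emph{deficient} input one block is all zero, and every other block has exactly one $1$.

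\begin{lemma}\label{lem:query}
Distinguishing full from deficient inputs with error at most $1/3$ takes more than $ab/100$ queries.
\end{lemma}
\begin{proof}
Draw a uniform full input, and obtain a deficient one by erasing the $1$ in a uniform block. Fix the random choices of an algorithm with at most $ab/100$ queries. Its two runs agree unless the run on the full input queries the erased $1$. That run makes more than $b/10$ queries in at most $a/10$ blocks. Its first $b/10$ queries in a given block find the $1$ with probability at most $1/10$. So the runs differ with probability at most $1/5$, which is less than $1/3$.
\end{proof}

\paragraph{Hiding bits in a graph.}
Each graph below has an \emph{inner} part containing $x$, and a very large clique $O$ with $k$ distinguished \emph{ports}. Some inner edges are \emph{slots}, one per bit. Each slot $(u,v)$ has a partner edge $(o,o')$ in $O$. The partner edges are vertex-disjoint and avoid the ports. If the bit is $1$, we replace these two edges by $(u,o')$ and $(o,v)$, in the same list positions, and call the new edges \emph{exits}. Degrees do not depend on the bits, and a graph query depends on at most one bit.

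The set $O$ stays strongly connected after any $k-1$ deletions. In the directed case we give every port an edge to every inner vertex. To prove that a graph is $k$-connected, it therefore suffices to give each inner vertex $k$ paths to $O$ that share only their first vertex.

\paragraph{Part (a).}
Let $\ell=\lfloor(\nu-k)/(k+1)\rfloor\ge1$. Take disjoint directed cycles $P_1,\dots,P_k$ on $\ell$ vertices each (single vertices if $\ell=1$), and choose $s_i\in P_i$. Add the edges $(x,s_i)$. Each $v\in P_i$ gets an edge to $x$ and a slot $(v,s_j)$ for every $j\ne i$. The slots leaving $P_i$ form block $i$.

If block $i$ is zero, then $\{x\}\cup P_i$ is a target: its volume is at most $\nu$, and its neighbors are the $s_j$ with $j\ne i$. In a full input every cycle has an exit. The vertex $x$ reaches $O$ through each of the $k$ cycles. A vertex $v\in P_i$ uses its own cycle and enters every other cycle $P_j$ at $s_j$. At most one of its slots has been replaced, and for that slot it goes through $x$. So the graph is $k$-connected. Lemma~\ref{lem:query} gives the bound $\Omega(k\cdot\ell(k-1))=\Omega(\nu k)$.

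\paragraph{Part (b).}
Suppose first that $\nu<1000k^2$. Take a clique on $x,s_1,\dots,s_k$ and let $a=\lfloor k/2\rfloor$. Join each $s_j$ with $j>a$ to all ports. For $i\le a$, block $i$ consists of the slots $s_is_j$ with $j>a$. If block $i$ is zero, then $\{x,s_i\}$ is a target of volume $2k$.

In a full input, each $s_i$ with $i\le a$ has an exit, and the $s_j$ with $j>a$ can use distinct ports. This gives $k$ paths from $x$. It also gives $k$ paths from each $s_i$ with $i\le a$, where the one replaced slot is bypassed through $x$. The remaining $s_j$ are adjacent to all $k$ ports. Lemma~\ref{lem:query} gives the bound $\Omega(k^2)$.

Now let $\nu\ge1000k^2$ and $\ell=\lfloor\sqrt{\nu/2}\rfloor\ge20k$. Take a clique $P\ni x$ on $\ell$ vertices, and join each of its vertices to the same $k-1$ ports. All edges inside $P$ are slots, forming a single block. If the block is zero, $P$ is a target. Otherwise every vertex of $P$ has $k-1$ edges to ports and a path to an exit. The bound is $\Omega(\ell^2)=\Omega(\nu)$.

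\paragraph{Part (c).}
With $\ell=\lfloor\sqrt{\nu/2}\rfloor$ again, take disjoint cliques $P_1,\dots,P_k$ on $\ell$ vertices, and join $x$ to one vertex of each. The edges inside $P_i$ are the slots of block $i$. If block $i$ is zero, then $\{x\}\cup P_i$ is a target. If the ones of every block form a matching of size $k$, then every vertex of $P_i$ reaches $k$ exits disjointly, and $x$ reaches one exit in each clique. The graph is then $k$-connected.

An adversary answers $0$ in a block until $\lfloor\frac12\binom\ell2\rfloor$ of its slots have been queried. The other slots contain a matching of size at least $\ell/8\ge k$, and the adversary then places $k$ ones on such a matching. After fewer than $k\lfloor\frac12\binom\ell2\rfloor=\Omega(\nu k)$ queries, some block is still undecided. Both a $k$-connected graph and a graph with a target are then consistent with all answers. \qed

\end{document}
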